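\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dl}{\Delta}
\newcommand{\sus}{\subseteq}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\gW}{\mathcal{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bfa}{{\bf a}}
\newcommand{\pnm}{{\bf P}^{n-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Cones and critical hypergraphs]
{Cones and critical hypergraphs via the BGG-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

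\begin{abstract}
Consider pure simplicial complexes of codimension $t$ whose minimal
nonfaces have at most $r$ elements. We ask how many vertices such a
complex can have without being a cone.

For bi-Cohen-Macaulay complexes we read off the answer from the support of
the coherent sheaf given by the BGG-correspondence. It is exactly
$\binom{t+r-2}{r-1}+t+r-2$. This settles a conjecture of Fl{\o}ystad and
Vatne, who proposed the bound $rt$. Their bound fails whenever $r,t\geq 3$.

In general we prove the bound $\binom{t+r-1}{r-1}+t-1$. It also applies to
$r$-uniform $\tau$-critical hypergraphs with transversal number $t$, and
determines their maximal order asymptotically for every $r\geq 3$. For
$r=3$ it exceeds the value conjectured by Szemer\'edi and Petruska by
$t-1$, and we prove their conjecture when some vertex has degree at
least $t$.
\end{abstract}

\maketitle

\section*{Introduction}

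The BGG-correspondence \cite{BGG} attaches to a simplicial complex $\dl$
on $\{1,\ldots,n\}$ a linear complex of sheaves on $\pnm$. Fl{\o}ystad and
Vatne \cite{FV} showed that this reduces to one locally Cohen-Macaulay
sheaf precisely when $\dl$ is bi-Cohen-Macaulay, meaning that $\dl$ and
its Alexander dual are Cohen-Macaulay. Fl{\o}ystad \cite{Fl} then described
the supports of the cohomology sheaves for arbitrary $\dl$. They are
unions of coordinate subspaces, governed by the homology of the
restrictions of $\dl$. Here we use these supports to count vertices.

The minimal nonfaces of a bi-Cohen-Macaulay complex have a common
cardinality $r$. Let $t$ be the codimension of the complex. Taking cones
increases $n$ and changes neither $r$ nor $t$. It was conjectured in
\cite{FV} that $\dl$ must be a cone once $n>rt$. In Section 3 we show
that the largest $n$ for which $\dl$ need not be a cone is
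\begin{equation} \label{eq-value}
\binom{t+r-2}{r-1}+t+r-2 .
\end{equation}
So the conjecture holds if $r\leq 2$ or $t\leq 2$, and fails in all other
cases. The two parts of (\ref{eq-value}) have a geometric meaning. The
binomial coefficient is the degree of the sheaf, and $t+r-2$ is the
dimension of its support. We show that the support is connected in
codimension one, and that it spans $\pnm$ unless $\dl$ is a cone. The
bound is then the classical inequality between degree and codimension,
see \cite{EH}.

\medskip

Without the Cohen-Macaulay conditions we meet an old problem of extremal
set theory. Let $\eta(r,t)$ be the maximal number of vertices of an
$r$-uniform $\tau$-critical hypergraph with transversal number $t$.
Erd\H{o}s and Gallai \cite{EG} found $\eta(2,t)=2t$ and
$\eta(r,2)=\lfloor (r+2)^2/4\rfloor$. The number (\ref{eq-value}) is a
known lower bound for $\eta(r,t)$, see \cite{GLT}. The conjecture of
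Szemer\'edi and Petruska \cite{SP} from 1972 amounts to saying that it is
the true value when $r=3$, that is $\eta(3,t)=\binom{t+2}{2}$. The best
upper bounds known to us are
\[ \eta(r,t)<\binom{t+r-1}{r-1}+\binom{t+r-2}{r-1}, \qquad
\eta(3,t)\leq\binom{t+2}{2}+O(t^{5/3}), \]
the first due to Tuza \cite{Tu} and the second to K\'ezdy and Lehel
\cite{KL}. For $r\geq 4$ and large $t$ this leaves a gap of a factor two.

In Section 4 we close this gap by proving
\[ \eta(r,t)\leq\binom{t+r-1}{r-1}+t-1 \]
for all $r$ and $t$. Hence $\eta(r,t)$ is asymptotic to
$t^{r-1}/(r-1)!$ for each fixed $r\geq 3$, and for $r=3$ the error term
drops from $O(t^{5/3})$ to $t-1$. We also show that the final $-1$ may be
replaced by minus the degree of any vertex. For $r=3$ this sharper
inequality is best possible, and it gives the conjecture of Szemer\'edi
and Petruska when some vertex has degree at least $t$. We do not prove
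that conjecture in full.

Section 4 keeps the accounting of Section 3, where each new vertex uses up
one unit of the degree of a sheaf. The sheaf itself is no longer
available, and the exterior algebra enters instead through the skew
version of Bollob\'as' theorem. The use of that theorem in this problem is
taken from \cite{KL}, and the exchange of vertices in a transversal is in
the spirit of \cite{GLT}. The new point is to choose the exchanged sets as
small as possible and to count each cardinality separately.

Of the remaining sections, the first fixes notation and gives the extremal
examples, the second collects what we need about the BGG-correspondence,
and the fifth lists two problems.

\section{Simplicial complexes and hypergraphs}

Throughout, $\dl$ is a simplicial complex on $[n]=\{1,\ldots,n\}$ which
contains $\emptyset$ but not $[n]$. Homology is taken over a fixed field
$k$.

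\subsection{Notions} \label{sub-notions}
For $W\sus[n]$ the restriction $\dl_W$ consists of the faces contained in
$W$. The Alexander dual $\dl^*$ consists of the complements of the
nonfaces of $\dl$. As in \cite{Fl}, we write $d-1$ for the dimension of
$\dl$, and $c$ for the largest integer such that every $c$-set is a face.
The corresponding integer for $\dl^*$ is $c^*=n-d-1$. The
\emph{codimension} of $\dl$ is $t=n-d=c^*+1$.

We call $\dl$ a \emph{cone} if some vertex lies in all its facets, or
equivalently if some element of $[n]$ lies in no minimal nonface. It is
\emph{Cohen-Macaulay} if the link of each face $F$ has reduced homology
only in degree $d-1-|F|$. By \cite[Subsection 1.4]{Fl}, the dual $\dl^*$
is Cohen-Macaulay iff
\begin{equation} \label{eq-leray}
\tH_p(\dl_W)=0 \quad\text{for all } p\geq c \text{ and all } W\sus[n].
\end{equation}
A Cohen-Macaulay complex is pure and connected in codimension one. So if
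$\dl^*$ is Cohen-Macaulay, all minimal nonfaces of $\dl$ have $c+1$
elements, and any two are joined by a chain of minimal nonfaces in which
neighbours share $c$ elements.

\subsection{Transversals}
A \emph{hypergraph} $\gH$ on $[n]$ is a nonempty family of nonempty subsets,
its \emph{edges}. It is \emph{$r$-uniform} if all edges have $r$ elements.
The \emph{degree} of a vertex is the number of edges containing it. A
\emph{transversal} is a set meeting every edge. The least cardinality of a
transversal is the \emph{transversal number}, and a transversal of that
cardinality is called \emph{minimum}. If $\gH$ consists of the minimal
nonfaces of $\dl$, the transversals are the complements of the faces, so
the transversal number is the codimension of $\dl$.

A hypergraph with transversal number $t$ is \emph{$\tau$-critical} if
every vertex lies in an edge and the removal of any edge lowers the
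transversal number. For each edge $e$ there is then a set $B_e$ of $t-1$
vertices which is disjoint from $e$ and meets all other edges. For every
$v$ in $e$ the set $B_e\cup\{v\}$ is a minimum transversal. In particular
the minimum transversals cover $[n]$.

\subsection{The extremal examples}
Let $r,t\geq 2$ and let $X$ be a set with $r+t-2$ elements. For each
$(r-1)$-subset $R$ of $X$ take a new vertex $z_R$, and let $Z$ be the set
of these. The cardinality of $X\cup Z$ is (\ref{eq-value}). Let $\gH(r,t)$
be the hypergraph with edges $R\cup\{z_R\}$. It is the known example
behind the lower bound for $\eta(r,t)$. Let $\dl(r,t)$ be the simplicial
complex whose minimal nonfaces are these edges and the $r$-subsets of $X$.

\begin{proposition} \label{prop-ex}
a) $\gH(r,t)$ is $\tau$-critical with transversal number $t$.

b) $\dl(r,t)$ is bi-Cohen-Macaulay with $c=r-1$ and $c^*=t-1$, and it is
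not a cone.
\end{proposition}

\begin{proof}
a) Let a transversal omit $j$ elements of $X$. If $j\leq r-2$ it has at
least $t$ elements in $X$. If $j\geq r-1$ it contains at least
$\binom{j}{r-1}\geq j-r+2$ elements of $Z$, so again it has at least $t$
elements. On the other hand $X\setminus R$ has $t-1$ elements and meets all
edges but $R\cup\{z_R\}$.

b) The facets are the sets $Z\cup R'$, where $R'$ is an $(r-2)$-subset of
$X$, and the sets $(Z\setminus\{z_R\})\cup R$. All have $|Z|+r-2$
elements, so the codimension is $t$. Those of the first kind generate the
join of a simplex with a skeleton of a simplex, which is shellable. Now
add those of the second kind in any order. The new faces contributed by
$(Z\setminus\{z_R\})\cup R$ are exactly its faces containing $R$. So
$\dl(r,t)$ is shellable and hence Cohen-Macaulay.

The minimal nonfaces of the dual are the complements of the facets. These
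are the $t$-subsets of $X$ and the sets $(X\setminus R)\cup\{z_R\}$. Thus
the dual is isomorphic to $\dl(t,r)$ and is Cohen-Macaulay too. Finally,
every vertex lies in a minimal nonface.
\end{proof}

\section{The BGG-correspondence}

Let $S=k[x_1,\ldots,x_n]$, with its ${\bf Z}^n$-grading and its graded
maximal ideal $\mm$. We identify a subset of $[n]$ with its characteristic
vector. For $W\sus[n]$ let $P(W)$ be the prime ideal generated by the
$x_v$ with $v\notin W$. It defines a coordinate subspace of $\pnm$ of
dimension $|W|-1$.

\subsection{The complex of a simplicial complex}
The faces of $\dl$ span a module over the exterior algebra, and the
BGG-correspondence turns this module into the complex $L(\dl)$ with
\[ L(\dl)^{-p}=\bigoplus_{F\in\dl,\ |F|=p} S u_F, \qquad
u_F\mapsto\sum_{v\in F}\pm x_v u_{F\setminus\{v\}} . \]
Here $u_F$ has degree $F$, and the signs are those of the simplicial
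boundary. If $\bfa\in{\bf N}^n$ has support $W$, the part of $L(\dl)$ of
degree $\bfa$ is the reduced chain complex of $\dl_W$. Hence
\begin{equation} \label{eq-parts}
H^{-p}L(\dl)_{\bfa}=\tH_{p-1}(\dl_W),
\end{equation}
and multiplication by a monomial is the map induced by the inclusion of
restrictions, \cite[Subsection 3.2]{Fl}.

\begin{notation}
In the rest of this section $\dl$ is bi-Cohen-Macaulay and $c\geq 1$. We
put $s=c+c^*$ and $M=H^{-c}L(\dl)$. Note that $n-(d-c)=s+1$.
\end{notation}

Since all $c$-sets are faces, (\ref{eq-leray}) and (\ref{eq-parts}) show
that the only cohomology of $L(\dl)$ is $S/\mm$ in position $0$ and $M$ in
position $-c$. The sheaf of $\dl$ on $\pnm$ is the sheafification of $M$.

\subsection{The cohomology module}
The next two lemmas are essentially contained in \cite{FV} and
\cite[Section 3]{Fl}. We include proofs since we need them for the module
and not only for the sheaf.

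\begin{lemma} \label{lem-pres}
a) $M$ has one generator $g_\sigma$ of degree $\sigma$ for each minimal
nonface $\sigma$. The relations are generated by
\[ \sum_{\sigma\sus U}\pm x_{U\setminus\sigma}\,g_\sigma=0, \]
one for each nonface $U$ with $c+2$ elements. Here $x_{U\setminus\sigma}$
is the variable indexed by the single element of $U\setminus\sigma$.

b) The depth of $M$ is at least $c+1$.
\end{lemma}

\begin{proof}
$L(\dl)$ is a subcomplex of the Koszul complex $K$ on $x_1,\ldots,x_n$.
The quotient $K/L(\dl)$ is a free complex with the nonfaces as a basis, so
it lives in positions $-n,\ldots,-c-1$. As $K$ is exact outside position
$0$, we have $H^{-p-1}(K/L(\dl))=H^{-p}L(\dl)$ for $p\geq 1$. Thus
$K/L(\dl)$ is a free resolution of $M$ of length $n-c-1$. Its first map
gives a), and the Auslander-Buchsbaum formula gives b).
\end{proof}

\begin{lemma} \label{lem-cm}
a) For each prime $\pp\neq\mm$ in the support of $M$, the module $M_\pp$
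is Cohen-Macaulay of codimension $d-c$.

b) The associated primes of $M$ are of the form $P(W)$ with $|W|=s+1$.

c) The multiplicity of $M$ is $\binom{s}{c}$.
\end{lemma}

\begin{proof}
a) Consider the part of degree $\bfa$ of $\Hom_S(L(\dl),S)$. It is zero
unless all $a_v\geq -1$. In that case it is spanned by the faces
containing $G=\{v\mid a_v=-1\}$, and is a shift of the reduced cochain
complex of the link of $G$. Since $\dl$ is Cohen-Macaulay, it follows that
$\Hom_S(L(\dl),S)$ has cohomology only in position $d$. Now $L(\dl)_\pp$
is a bounded free complex whose only cohomology is $M_\pp$, in position
$-c$. So $\Ext^q(M_\pp,S_\pp)$ vanishes for $q\neq d-c$, which proves a).

b) By Lemma \ref{lem-pres} b), $\mm$ is not associated to $M$. So by a)
all associated primes have height $d-c$. They are multigraded, and hence
generated by variables.

c) Let $f(z)=\sum_{F\in\dl}z^{|F|}$, and let $h_M(z)$ be the Hilbert series
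of $M$. The Euler characteristic of $L(\dl)$ gives
\[ \frac{f(-z)}{(1-z)^n}=1+(-1)^c h_M(z). \]
By b) the right side has a pole of order $s+1$ at $z=1$. Therefore
$f(z)=(1+z)^{d-c}q(z)$ for a polynomial $q$ of degree $c$. Since all
$c$-sets are faces, $f(z)$ is congruent to $(1+z)^n$ modulo $z^{c+1}$.
Hence $q(z)=\sum_{j=0}^c\binom{s+1}{j}z^j$, and the multiplicity is
$(-1)^cq(-1)=\binom{s}{c}$.
\end{proof}

\section{Bi-Cohen-Macaulay complexes which are not cones}

We keep the notation of Section 2. Let $\gW$ be the family of sets $W$
such that $P(W)$ is associated to $M$. Its members index the components of
the support of the sheaf of $\dl$, each of which is a ${\bf P}^s$.

\subsection{Connectedness of the support}

\begin{lemma} \label{lem-indec}
$M$ is not a direct sum of two nonzero multigraded submodules.
\end{lemma}

\begin{proof}
Suppose $M=M_1\oplus M_2$ is such a sum. The part of $M$ of degree
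$\sigma$ is spanned by $g_\sigma$, so each $g_\sigma$ lies in $M_1$ or in
$M_2$. Since the $g_\sigma$ generate $M$, both cases occur. By Subsection
\ref{sub-notions} there are then minimal nonfaces $\sigma_1$ and
$\sigma_2$, with $g_{\sigma_1}\in M_1$ and $g_{\sigma_2}\in M_2$, whose
union $U$ has $c+2$ elements.

By Lemma \ref{lem-pres} a), the elements $x_{U\setminus\sigma}g_\sigma$
with $\sigma\sus U$ satisfy just one linear relation up to scalars, and
all of them occur in it. Projecting this relation to $M_1$ gives a relation
in which $\sigma_1$ occurs and $\sigma_2$ does not. This is a
contradiction.
\end{proof}

The proof of the following is a module version of Hartshorne's
connectedness argument \cite{Ha}.

\begin{proposition} \label{prop-conn}
The members of $\gW$ can be ordered so that each one after the first has
$s$ elements in common with some earlier one.
\end{proposition}

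\begin{proof}
If not, $\gW$ is a disjoint union of nonempty families $\gW_1$ and $\gW_2$
such that $|W_1\cap W_2|\leq s-1$ whenever $W_1\in\gW_1$ and
$W_2\in\gW_2$. For $i=1,2$ let $J_i$ be the intersection of the $P(W)$
with $W\in\gW_i$. Let $M_i$ be the submodule of elements killed by a power
of $J_i$. It is multigraded. There are no inclusions among the associated
primes of $M$. So those of $M_i$ are the $P(W)$ with $W\in\gW_i$, and
those of $M/M_i$ are the remaining ones. In particular $M_1$ and $M_2$ are
nonzero and $M_1\cap M_2=0$. With $Q=M/(M_1+M_2)$ we get an exact sequence
\begin{equation} \label{eq-split}
0\to M\to M/M_1\oplus M/M_2\to Q\to 0 .
\end{equation}

A prime $\pp$ in the support of $Q$ contains $P(W_1\cap W_2)$ for some
$W_1\in\gW_1$ and $W_2\in\gW_2$. Its height is therefore at least
$n-s+1=d-c+2$. It follows that $M_\pp$ has depth at least two, by Lemma
\ref{lem-cm} a) if $\pp\neq\mm$ and by Lemma \ref{lem-pres} b) if
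$\pp=\mm$. Consequently $\Ext^1_S(Q,M)=0$ and (\ref{eq-split}) splits.

So $Q$ embeds in the middle term, whose associated primes all have height
$d-c$. This forces $Q=0$. Then $M=M_1\oplus M_2$, contrary to Lemma
\ref{lem-indec}.
\end{proof}

\subsection{The maximal number of vertices}

\begin{theorem} \label{thm-bicm}
Let $\dl$ be a bi-Cohen-Macaulay complex on $[n]$ which is not a cone.
Then
\[ n\leq\binom{c+c^*}{c}+c+c^* . \]
For all $c,c^*\geq 0$ there is such a complex for which equality holds.
\end{theorem}

\begin{proof}
If $c=0$ the minimal nonfaces are singletons. Then $\dl=\{\emptyset\}$ and
$n=c^*+1$, so equality holds. Now let $c\geq 1$.

We first show that $\gW$ covers $[n]$. Each element of $[n]$ lies in a
minimal nonface $\sigma$. By (\ref{eq-parts}), no monomial in the
variables indexed by $\sigma$ kills $g_\sigma$. The annihilator of
$g_\sigma$ is a monomial ideal, so it is contained in $P(\sigma)$. Thus
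$P(\sigma)$ is in the support of $M$ and contains some associated prime
$P(W)$. This means $\sigma\sus W$.

Order $\gW$ as in Proposition \ref{prop-conn}. The first member has $s+1$
elements, and each later one adds at most one element to the union. So
$n\leq s+|\gW|$. By Lemma \ref{lem-cm} b), every member of $\gW$
contributes at least one to the multiplicity of $M$. Hence
$|\gW|\leq\binom{s}{c}$ by Lemma \ref{lem-cm} c), and the bound follows.

For $c,c^*\geq 1$ it is attained by $\dl(c+1,c^*+1)$, by Proposition
\ref{prop-ex}. For $c^*=0$ it is attained by the boundary of a simplex.
\end{proof}

\begin{corollary}
The conjecture of Fl{\o}ystad and Vatne, that a bi-Cohen-Macaulay complex
with $n>(c+1)(c^*+1)$ is a cone, is true for given $c$ and $c^*$ iff
$c\leq 1$ or $c^*\leq 1$.
\end{corollary}

\begin{proof}
By the theorem it is true iff $\binom{c+c^*}{c}\leq cc^*+1$. The left side
counts the partitions fitting in a $c\times c^*$ rectangle, and the right
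side counts their possible sizes. Two of these partitions have the same
size iff $c,c^*\geq 2$.
\end{proof}

\begin{example}
The smallest counterexample is $\dl(3,3)$. Its Stanley-Reisner ideal is
generated by the ten cubics $x_ix_jx_l$ and $x_ix_jz_{ij}$, where $i,j,l$
are distinct elements of $[4]$ and $z_{ij}=z_{ji}$. It has ten vertices,
while the conjecture allows nine.
\end{example}

\section{Critical hypergraphs}

We now drop all homological assumptions. In Section 3 the vertices were
charged to a single degree $\binom{t-1+c}{c}$. Here they will be charged to
the degrees $\binom{t-1+j}{j}$ for $j=1,\ldots,r-1$, which appear as
dimensions of exterior powers.

\subsection{Skew pairs of sets}
The following is the skew version of Bollob\'as' theorem, due to Frankl
\cite{Fr} and Kalai \cite{Ka}. We recall its proof, which follows a method
of Lov\'asz \cite{Lo1}.

\begin{theorem}[\cite{Fr,Ka}] \label{thm-skew}
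Let $(R_1,B_1),\ldots,(R_N,B_N)$ be pairs of finite sets with $|R_i|=j$,
$|B_i|\leq b$ and $R_i\cap B_i=\emptyset$. Suppose $R_l$ meets $B_i$
whenever $i<l$. Then $N\leq\binom{b+j}{j}$.
\end{theorem}

\begin{proof}
Enlarge each $B_i$ by new elements to have cardinality $b$. Represent all
elements by vectors in general position in ${\bf R}^{b+j}$, and let $w_A$
be the exterior product of the vectors in a set $A$. Then
$w_{R_l}\wedge w_{B_i}$ is zero for $i<l$ and nonzero for $i=l$. So the
$w_{R_l}$ are linearly independent in $\wedge^j{\bf R}^{b+j}$.
\end{proof}

\subsection{Sequences of transversals} \label{sub-seq}
Let $\gH$ be a hypergraph with transversal number $t$ whose edges have at
most $r$ elements. Let $T_1,\ldots,T_N$ be any sequence of minimum
transversals. For $i\geq 2$ we split $T_i$ into its old and its new part,
\[ O_i=T_i\cap(T_1\cup\cdots\cup T_{i-1}), \qquad N_i=T_i\setminus O_i . \]
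We call a set \emph{$i$-piercing} if it meets each of $T_1,\ldots,T_{i-1}$
and is disjoint from $T_i$.

\begin{lemma} \label{lem-exist}
Let $i\geq 2$, and let $B$ be a set containing $O_i$ with $|B|\leq t-1$.
Then there is an $i$-piercing set disjoint from $B$ with at most $r-1$
elements.
\end{lemma}

\begin{proof}
Since $B$ is too small to be a transversal, some edge $e$ is disjoint from
it. This edge meets $T_i$ but not $O_i$, so it meets $N_i$. Thus
$R=e\setminus N_i$ has at most $r-1$ elements, and it is disjoint from $B$
and from $T_i$. For $l<i$ the edge $e$ meets $T_l$ while $N_i$ does not,
so $R$ meets $T_l$.
\end{proof}

For each $i\geq 2$ we now define pairs $(R_{i,m},B_{i,m})$ for
$m=1,\ldots,|N_i|$. Start with $B_{i,1}=O_i$. Given $B_{i,m}$, let
$R_{i,m}$ be an $i$-piercing set disjoint from $B_{i,m}$ \emph{of least
possible cardinality}. Let $B_{i,m+1}$ be $B_{i,m}$ together with one
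element of $R_{i,m}$. As
\[ |B_{i,m}|=t-|N_i|+m-1\leq t-1, \]
Lemma \ref{lem-exist} shows that $R_{i,m}$ exists and has at most $r-1$
elements. It is nonempty since it meets $T_1$.

\begin{lemma} \label{lem-meet}
Let $R$ be a set meeting each of $T_1,\ldots,T_i$, with
$|R|\leq|R_{i,m}|$. Then $R$ meets $B_{i,m}$.
\end{lemma}

\begin{proof}
If $R$ meets $O_i$ there is nothing to prove. Otherwise $R$ meets $N_i$,
and $R\setminus N_i$ is disjoint from $T_i$. It still meets
$T_1,\ldots,T_{i-1}$, because these are disjoint from $N_i$. So
$R\setminus N_i$ is $i$-piercing and has fewer elements than $R_{i,m}$. By
the choice of $R_{i,m}$ it must meet $B_{i,m}$.
\end{proof}

For $1\leq j\leq r-1$, let the \emph{$j$'th list} consist of the pairs
$(R_{i,m},B_{i,m})$ with $|R_{i,m}|=j$. We order it by increasing $i$ and,
for fixed $i$, by decreasing $m$.

\begin{proposition} \label{prop-list}
The $j$'th list satisfies the hypotheses of Theorem \ref{thm-skew} with
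$b=t-1$. In particular it has at most $\binom{t-1+j}{j}$ members.
\end{proposition}

\begin{proof}
Let $(R_{i,m},B_{i,m})$ come before $(R_{i',m'},B_{i',m'})$ in the list.
If $i'=i$ then $m'<m$, and $B_{i,m}$ contains an element of $R_{i,m'}$ by
construction. If $i'>i$ then $R_{i',m'}$ meets $T_1,\ldots,T_i$ and has the
same cardinality as $R_{i,m}$. So it meets $B_{i,m}$ by Lemma
\ref{lem-meet}.
\end{proof}

\subsection{The bounds}

\begin{theorem} \label{thm-gen}
Let $\gH$ be a hypergraph on $[n]$ with transversal number $t$ whose edges
have at most $r$ elements. Suppose every vertex lies in a minimum
transversal. Then
\[ n\leq\binom{t+r-1}{r-1}+t-1 . \]
\end{theorem}

\begin{proof}
Choose the sequence $T_1,\ldots,T_N$ so that it covers $[n]$. Then
$n-t=\sum_{i\geq 2}|N_i|$, which is the total number of pairs in the
lists. By Proposition \ref{prop-list},
\[ n-t\leq\sum_{j=1}^{r-1}\binom{t-1+j}{j}=\binom{t+r-1}{r-1}-1 . \qedhere \]
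\end{proof}

\begin{corollary} \label{cor-eta}
a) A pure simplicial complex on $[n]$ of codimension $t$, whose minimal
nonfaces have at most $r$ elements, is a cone if
$n\geq\binom{t+r-1}{r-1}+t$.

b) For all $r,t\geq 2$,
\[ \binom{t+r-2}{r-1}+t+r-2\ \leq\ \eta(r,t)\ \leq\
\binom{t+r-1}{r-1}+t-1 . \]
In particular $\eta(r,t)=t^{r-1}/(r-1)!+O(t^{r-2})$ for each fixed
$r\geq 3$.
\end{corollary}

\begin{proof}
a) Apply the theorem to the minimal nonfaces. The minimum transversals are
the complements of the facets, and they cover $[n]$ unless the complex is
a cone.

b) This follows from the theorem and Proposition \ref{prop-ex} a).
\end{proof}

For a $\tau$-critical graph it is known that $n+\delta\leq 2t+1$ for the
degree $\delta$ of any vertex, see Sur\'anyi \cite{Su} and Lov\'asz
\cite[\S 8]{Lo2}. This is the case $r=2$ of the following.

\begin{theorem} \label{thm-deg}
Let $r\geq 2$ and let $\gH$ be an $r$-uniform $\tau$-critical hypergraph
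on $[n]$ with transversal number $t$. If $\gH$ has a vertex of degree
$\delta$, then
\[ n+\delta\leq\binom{t+r-1}{r-1}+t . \]
\end{theorem}

\begin{proof}
Let $x$ be the vertex and $e_1,\ldots,e_\delta$ the edges containing it.
We apply Subsection \ref{sub-seq} to a sequence of minimum transversals in
three parts. The first part consists of all the sets $B_{e_l}\cup\{y\}$
with $y\in e_l\setminus\{x\}$. None of these contains $x$. The second part
is
\[ B_{e_1}\cup\{x\},\ \ldots,\ B_{e_\delta}\cup\{x\}. \]
The third part is chosen so that the whole sequence covers $[n]$.

For $l\geq 2$ the term $B_{e_l}\cup\{x\}$ has no new vertices, so it
contributes no pair. At its place in the $(r-1)$'th list we insert the pair
\[ (e_l\setminus\{x\},\ B_{e_l}). \]
We claim that the extended list still satisfies the hypotheses of Theorem
\ref{thm-skew} with $b=t-1$.

The set $e_l\setminus\{x\}$ meets all earlier terms of the sequence.
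Indeed, those in the first part meet $e_l$ and omit $x$, and so does
$B_{e_{l'}}$ for $l'<l$. By Lemma \ref{lem-meet} it therefore meets
$B_{i,m}$ for every earlier pair $(R_{i,m},B_{i,m})$ of the list.

Next let $(R,B)$ be any pair, inserted or not, which comes after
$(e_l\setminus\{x\},B_{e_l})$. Then $R$ meets all terms of the sequence
before its own place. Among these are the sets $B_{e_l}\cup\{v\}$ for all
$v\in e_l$. As $R$ has only $r-1$ elements, it omits some $v\in e_l$, and
so it meets $B_{e_l}$. This proves the claim.

The original $(r-1)$'th list thus has at most
$\binom{t+r-2}{r-1}-(\delta-1)$ members, and the bound in the proof of
Theorem \ref{thm-gen} improves by $\delta-1$.
\end{proof}

\begin{corollary} \label{cor-sp}
Let $\gH$ be a $3$-uniform $\tau$-critical hypergraph on $[n]$ with
transversal number $t$. Then $n\leq\binom{t+2}{2}+t-1$. If some vertex has
degree at least $t$, then $n\leq\binom{t+2}{2}$.
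\end{corollary}

\begin{proof}
Take $r=3$ in Theorem \ref{thm-deg}.
\end{proof}

\begin{example}
The hypergraph $\gH(3,t)$ has $\binom{t+2}{2}$ vertices, and those in $X$
have degree $t$. So Theorem \ref{thm-deg} is best possible for $r=3$ and
every $t\geq 2$.
\end{example}

\begin{remark}
The exact bound of Theorem \ref{thm-bicm} does not extend to all critical
hypergraphs. By \cite{EG} we have $\eta(4,2)=9$, while (\ref{eq-value})
equals $8$ for $r=4$ and $t=2$.
\end{remark}

\section{Problems}

Two questions remain.

\begin{problem}
Show that a $3$-uniform $\tau$-critical hypergraph with transversal number
$t$ and all degrees less than $t$ has at most $\binom{t+2}{2}$ vertices.
\end{problem}

By Corollary \ref{cor-sp} this is what is left of the conjecture of
Szemer\'edi and Petruska.

\begin{problem}
For fixed $r\geq 4$ and large $t$, is $\eta(r,t)$ equal to
(\ref{eq-value})?
\end{problem}

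A positive answer would mean that the bi-Cohen-Macaulay complexes
$\dl(r,t)$ account for the largest critical hypergraphs. Corollary
\ref{cor-eta} shows this up to an error $O(t^{r-2})$.

\end{document}
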